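# Certified data compression for binary neutron star inference with next-generation gravitational-wave observatories

Claude

*Autonomous unpublished manuscript*

## Abstract

Binary neutron star signals will spend hours in the band of next-generation observatories. Baker et al. (2025) argued that the Earth's rotation and the free spectral range make these signals too complex to compress below about 16 Hz. Later work reached 5 Hz with large trained bases whose accuracy is checked on test waveforms. We construct a reduced-order quadrature rule for inspiral waveforms that includes both effects, needs no training set or stored basis, and has a proven likelihood error bound over the whole prior and sky. Its size matches, to leading order, a lower bound that already holds for a static detector. For precessing, tidal post-Newtonian waveforms and the prior of Baker et al., 1100 frequencies suffice from 5 Hz, and 2700 from 1 Hz. The weights occupy less than 1 MB, and the log-likelihood error is at most about $10^{-3}$ at signal-to-noise ratios of several thousand. At 5 Hz, rotation and the free spectral range account for fewer than ten frequencies in this count. We also prove that, for any waveform approximant, a basis for the static detector represents the rotating one once its arrival-time window is widened by an explicit amount. All results are analytic.

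## 1. Introduction

Cosmic Explorer and the Einstein Telescope will follow neutron star inspirals from a few hertz, and the nearest events will have signal-to-noise ratios (SNRs) above 1000. The early inspiral is valuable because the Earth turns appreciably while it is recorded, which lets a single detector locate the source. It is also expensive. An analysis from 5 Hz involves more than $10^7$ frequency bins in every likelihood evaluation.

Reduced-order quadrature (ROQ) replaces the sum over these bins with a short weighted sum (Canizares et al. 2013). Baker et al. (2025), hereafter B25, built ROQ rules that include the Earth's rotation and the free spectral range (FSR) of the arms. They found that a sufficiently accurate basis exceeds 100 GB below about 16 Hz. They attributed this to the complexity of the detector response and argued that other compression schemes would fare no better.

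That barrier has since been passed numerically. Guttman et al. (2026) reached 5 Hz with sub-banded bases streamed from disk. Sengupta (2026) reached 2 Hz with relative binning, neglecting the FSR. Both need thousands of frequencies and measure their accuracy on samples. Two questions remain: how much complexity does the response add, and can a small rule be guaranteed accurate everywhere in the prior?

In this paper we answer both questions within the response model of B25. Two physical facts drive the argument. First, the finite-arm response is an average of time delays no longer than one light round trip. Second, between emitting at frequency $f$ and merging, a neutron star binary leaves the detector time to move only a fraction of a wavelength $c/f$, whatever $f$ is.

Section 2 sets out the model and the quadrature rule. Section 3 relates them to other methods. Section 4 states three theorems, and Section 5 applies them to the prior of B25. Readers who want only the numbers can turn to Table 1. We conclude in Section 6. The longer proofs are in the appendices.

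## 2. Formalism

### 2.1 The Detector Response

Let $\tau(f)$ be the time to merger and $\Omega$ the sidereal angular velocity. The Earth turns through the angle $x(f)=\Omega\tau(f)$ between frequency $f$ and merger. We denote the corner position at that earlier moment by $\mathbf y_0(x)$ and the arm directions by $\hat a_{1,2}(x)$. The arms have length $L$, so $f_{\rm fsr}=c/2L$. They lie within $R_\oplus=6400$ km of the geocentre.

For a source in direction $\hat n$ with polarisation tensors $e_A$, the stationary-phase model of B25 is

$$h(f)=\sum_{A=+,\times}G_A(f)\,h_A(f),\tag{1}$$

$$G_A=e^{2\pi i f\hat n\cdot[\mathbf y_0(x)-\mathbf y_0(0)]/c}\sum_{j=1}^2(-1)^{j-1}\,[\hat a_j(x)\cdot e_A\cdot\hat a_j(x)]\;D\big(f,\hat n\cdot\hat a_j(x)\big).\tag{2}$$

Here $h_A$ includes the arrival time of the merger at the corner. The arm transfer function (Rakhmanov et al. 2008; Essick et al. 2017) is

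$$D(f,n_a)=\frac14\int_0^1\left[e^{-2\pi if(L/c)\,s(1-n_a)}+e^{-2\pi if(L/c)(2-s-sn_a)}\right]ds.\tag{3}$$

Doing the integral gives the expression in Appendix B of B25.

Put $\nu=f/(5\,{\rm Hz})$. As in B25, $\tau$ is a post-Newtonian sum, so $x=\sum_p x_p\nu^p$ with real coefficients and $-8/3\le p\le-1$. Choose $X_p\ge|x_p|$ over the prior, and define

$$X(f)=\sum_pX_p\nu^p,\qquad \kappa=\sup_{f>0}\frac{2\pi fR_\oplus}{c}\min\{X(f),2\}.\tag{4}$$

Since $fX(f)$ does not increase, $\kappa=4\pi f_2R_\oplus/c$, where $X(f_2)=2$. The number $\kappa$ bounds the rotational Doppler phase at all frequencies. For the prior of B25, $\kappa<0.81$.

Fix an integer $P\ge0$ with $\epsilon_P\equiv\kappa^{P+1}/(P+1)!\le1$, and put $J=P+2$. Appendix A proves the following.

**Lemma 1.** *For every source direction, polarisation and $f>0$, we have $|G_A|\le1$ and $|G_A-G_A^P|\le\epsilon_P$, where*

$$G_A^P(f)=\int e^{-2\pi ift_\xi}\,g_\xi(f)\,d\mu(\xi).\tag{5}$$

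*The signed measure $\mu$ has total variation one, and $0\le t_\xi\le1/f_{\rm fsr}$. Each $g_\xi$ is analytic for ${\rm Re}\,f>0$, where*

$$|g_\xi(f)|\le e^\kappa\cosh\big(J\,{\rm Im}\,x(f)\big).\tag{6}$$

### 2.2 The Signal Space

Define the increasing functions $E_p={\rm sgn}(p)\,\nu^p$ for $p\neq0$, and $E_0=\ln\nu$. An *envelope* is a finite sum

$$U=\sum_pc_pE_p,\qquad c_p\ge0,\quad|p|\le8/3.$$

Its *area* is

$$\mathcal A[U]=\frac{U(f_{\max})-U(f_{\min})}{\pi}.\tag{7}$$

This is the area of the time–frequency region between the group delays $\pm U'(f)/2\pi$.

We say that $U$ *dominates* a phase $\Phi$ if $\Phi$ is real for $f>0$, analytic in the sector $|\arg f|\le1/2$, and satisfies $|{\rm Im}\,\Phi|\le|{\rm Im}\,U|$ there. In this sector every ${\rm Im}\,E_p$ has the sign of $\arg f$. Hence $U$ dominates every phase in its *coefficient box*,

$$\Phi={\rm const}+\sum_p\theta_pE_p,\qquad|\theta_p|\le c_p.\tag{8}$$

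For the same reason, $|{\rm Im}\,U|$ is additive when envelopes are added.

We consider waveforms with parameters $\theta$ of the form

$$h_A(f;\theta)=\sum_{k}h^0_k(f)\,C_{Ak}(f;\theta)\,e^{i\Phi_k(f;\theta)}.\tag{9}$$

The finite sum has one term for aligned spins and five for a precessing quadrupole. The references $h_k^0$ are arbitrary fixed functions. We assume, for all $\theta$ in the prior:

1. The amplitudes $C_{Ak}$ are analytic in the sector, with $|C_{+k}|+|C_{\times k}|\le1$.
2. One envelope $U_0$ dominates every $\Phi_k$ and every $\Phi_k-\Phi_l$.

For a post-Newtonian model, the reference phases take the midpoint of each coefficient's prior range, and the $c_p$ are the half-ranges. No best-fitting waveform is needed. We write $\mathcal A_0=\mathcal A[U_0]$.

### 2.3 Building the Quadrature Rule

*Step 1: warp the frequency axis.* Choose an accuracy parameter $\lambda\ge20$ and define

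$$U=U_0+\frac{2\pi f}{f_{\rm fsr}}-2JX,\qquad V=U+2\lambda\ln\nu.\tag{10}$$

Both are envelopes. The area of $V$ is

$$N_0=\mathcal A_0+\underbrace{\frac{2(f_{\max}-f_{\min})}{f_{\rm fsr}}}_{\text{FSR}}+\underbrace{\frac{2J}{\pi}\big[X(f_{\min})-X(f_{\max})\big]}_{\text{rotation}}+\frac{2\lambda}{\pi}\ln\frac{f_{\max}}{f_{\min}}.\tag{11}$$

*Step 2: place the nodes.* Take any positive integer $N$ with

$$N-N_0\ge\frac{\sqrt{8\lambda N}}{\pi}.\tag{12}$$

Let $\bar V$ be the mean of $V(f_{\min})$ and $V(f_{\max})$, and set

$$\vartheta(f)=\frac{V(f)-\bar V}{N},\qquad s_0=\sin\frac{\pi N_0}{2N},\qquad w(f)=\frac{\sin\vartheta(f)}{s_0}.\tag{13}$$

The function $w$ increases from $-1$ to $1$ across the band. With $T_N$ the Chebyshev polynomial, the nodes $F_1,\dots,F_N$ and the basis functions are defined by

$$w(F_j)=w_j\equiv\cos\frac{(2j-1)\pi}{2N},\qquad B_j(f)=\frac{T_N(w(f))}{T_N'(w_j)\,[w(f)-w_j]}.\tag{14}$$

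*Step 3: form the weights.* For data $d$ of duration $T_{\rm obs}$ and noise spectrum $S_h$, sum over the frequency bins in the band:

$$\omega_{kj}=\frac4{T_{\rm obs}}\sum_f\frac{d^*h_k^0B_j}{S_h},\qquad\psi_{klj}=\frac4{T_{\rm obs}}\sum_f\frac{h_k^0h_l^{0*}B_j}{S_h}.\tag{15}$$

Because $B_j$ has a closed form, this takes one pass through the data. Each weight vector needs $O(N)$ memory and $O(N)$ operations per bin.

*Step 4: evaluate the likelihood.* Put $r_k=e^{i\Phi_k}\sum_AG_AC_{Ak}$, so that $h=\sum_kh_k^0r_k$. The approximation to $\ln\mathcal L=-\frac12\langle d-h,d-h\rangle$ is

$$\ln\mathcal L_{\rm ROQ}={\rm Re}\sum_{k,j}\omega_{kj}\,r_k(F_j)-\frac12\sum_{k,l,j}\psi_{klj}\,r_k(F_j)\,r_l^*(F_j)-\frac12\langle d,d\rangle.\tag{16}$$

Here $\langle\cdot,\cdot\rangle$ is the usual noise-weighted inner product, with norm $\|\cdot\|$. The rule uses the exact response at the nodes. The same nodes serve both terms, and they serve every detector in a network if $L$ is the longest arm.

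## 3. Alternatives to closed-form quadrature

The closest numerical result is that of Guttman et al. (2026), who analyse an SNR 2090 signal from 5 Hz with both detector effects. They use about $4\times10^5$ training waveforms, and their most complex sub-band alone needs about 4000 basis elements. Accuracy is judged by a 95th percentile of sampled errors.

Sengupta (2026) combines relative binning with the five sidereal harmonics of Jaranowski et al. (1998). For a non-spinning signal from 2 Hz in the long-wavelength limit, this takes 10,295 bins and gives a median log-likelihood error of 0.245. Baral et al. (2025) test relative binning and multibanding with the full response. O'Shaughnessy et al. (2026) expand the delay drift and the finite-arm response in power series, computing overlaps with the long time series for each set of intrinsic parameters. To our knowledge, none of these works proves a prior-wide error bound or a lower bound on size.

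Several of our ingredients are borrowed. Dividing by a reference is due to Cornish (2010). The envelope $U_0$ is essentially the function that Zackay et al. (2018) use to place bins, and separate references for separate harmonics follow Leslie et al. (2021). The sine map in Eq. (13) is that of Kosloff & Tal-Ezer (1993). Such maps are known to approach two points per wavelength (Adcock & Huybrechs 2014). Counting dimensions by time–frequency area goes back to Landau & Pollak (1962). Our Doppler expansion is a frequency-domain analogue of that of O'Shaughnessy et al. (2026), and Nitz et al. (2026) represent ratios of templates by short filters.

What we add are the bounds: the response estimate that holds at all frequencies, and the three theorems that follow.

## 4. Reduced order modelling without a stored basis

### 4.1 Accuracy

**Theorem 1.** *For the waveforms of Section 2.2 and any band with $f_{\min}>0$, define*

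$$\epsilon=\frac{e^{2\kappa}N}{\sinh(0.99\lambda)}+3\epsilon_P\left(2+\frac2\pi\ln N\right).\tag{17}$$

*Interpolation at the nodes (14) reproduces every $r_k$ and every $r_kr_l^*$ to within $\epsilon$ throughout the band. For any data, and for every point of the prior and sky,*

$$|\ln\mathcal L-\ln\mathcal L_{\rm ROQ}|\le\Delta\equiv\epsilon\,\rho_0\left(\|d\|+\tfrac12\rho_0\right),\qquad\rho_0=\Big\|\sum_k|h_k^0|\Big\|.\tag{18}$$

*The evidence is therefore correct within a factor $e^{\pm\Delta}$, and the posterior density is correct everywhere within a factor $e^{\pm2\Delta}$.*

The proof is in Appendix B. The bound does not depend on the noise being zero or Gaussian.

Equation (11) shows that the detector effects add to the number of nodes rather than multiplying it. The FSR contributes two per free spectral range of bandwidth. Rotation contributes about $4J$ per sidereal day of signal.

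### 4.2 A Lower Bound on the Size

The leading term of Eq. (11) is needed even when the response is constant.

**Theorem 2.** *Suppose a linear space of functions approximates $e^{i\Phi}$ to within $\epsilon$ throughout the band, for every $\Phi$ in the coefficient box of $U_0$. Then its dimension is at least $(1-\epsilon^2)\mathcal A_0$.*

*Proof.* We may assume $\mathcal A_0>0$. The box contains the phases $(2m/\mathcal A_0-1)U_0$ for $m=0,\dots,\lfloor\mathcal A_0\rfloor$. Their exponentials are orthonormal for the probability measure $dU_0/(\pi\mathcal A_0)$ on the band. The orthogonal projection of each onto the space has squared norm at least $1-\epsilon^2$. The sum of these squared norms is at most the trace of the projection, which is the dimension. ∎

Fix the band, $X$ and the target $\epsilon$, and let the box grow. Equation (17) can be met with $\lambda=O(\ln\mathcal A_0)$ and $P=O(\ln\mathcal A_0)$. Equations (11) and (12) then give

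$$N=\mathcal A_0+O\big(\sqrt{\mathcal A_0\ln\mathcal A_0}\big).\tag{19}$$

For coefficient boxes, then, a rotating finite-arm detector and a static one need the same number of nodes to leading order, up to the factor $1-\epsilon^2$.

### 4.3 Arbitrary Waveform Approximants

Models with a piecewise merger or a taper need not be analytic. The next result makes no assumption on $h_A$, and it can be applied to each sub-band separately.

**Theorem 3.** *Choose $\lambda>0$ and a guard width $0<f_g<f_{\min}$, and put $B=f_{\max}-f_{\min}+2f_g$. Define*

$$t_*=\frac{\lambda}{2\pi f_g}+\frac{J\,|X'(f_{\min}-f_g)|}{2\pi}+\frac1{2B}+\frac1{f_{\rm fsr}},\tag{20}$$

$$W=8e^\kappa\sqrt{Bt_*},\qquad\epsilon'=\epsilon_P+\frac{e^\kappa\,[1+\ln(B/f_g)]}{\cosh\lambda}.$$

*Suppose the static waveforms $h_Ae^{-2\pi ift}$ lie within distance $\eta_0$ of a complex linear space, for both polarisations and all $|t|\le t_*$. Then, for every sky position, the full signal (1) lies within*

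$$2W\eta_0+\epsilon'\big(\|h_+\|+\|h_\times\|\big)\tag{21}$$

*of the same space.*

The proof is in Appendix C. A reduced basis trained without either detector effect thus already represents both, provided its time window has the margin $t_*$ and its tolerance allows for the factor $2W$.

## 5. Application to a Binary Neutron Star Signal

We take the prior of B25: mass ratio $0.5\le q\le1$, spin magnitudes up to 0.05, tidal deformabilities up to 1000, geocentric merger time within $\pm0.1$ s, and all orientations. The chirp mass lies in $[1.180,1.181]\,M_\odot$, which contains their interval whenever the SNR exceeds 1280. We set $L=40$ km and $f_{\max}=2048$ Hz.

The waveform has the Newtonian amplitude and the 3.5PN phase, with the leading spin–orbit and spin–spin terms and 5PN and 6PN tides. The precessing version adds leading-order simple precession. Appendix D specifies the model and derives $U_0$ and $X$.

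We choose $\lambda=40$ and $P=14$. Then $\epsilon_P<3.3\times10^{-14}$, and Eq. (17) gives $\epsilon<10^{-12}$ for $N\le2700$. Table 1 follows from Eqs. (11) and (12).

**Table 1.** Sizes of the certified rules. Paired entries are for aligned / precessing spins. $N$ is rounded up to a multiple of ten.

| $f_{\min}$ (Hz) | $\mathcal A_0$ | FSR term | Rotation term | $N_0$ | Nodes $N$ |
|---|---|---|---|---|---|
| 16 | 541 / 588 | 1.1 | 0.2 | 666 / 713 | 840 / 890 |
| 5 | 595 / 744 | 1.1 | 5.1 | 754 / 904 | **930 / 1100** |
| 2 | 743 / 1117 | 1.1 | 58.1 | 979 / 1353 | 1180 / 1580 |
| 1 | 1092 / 1840 | 1.1 | 367.3 | 1655 / 2403 | 1910 / 2700 |

*Memory.* The precessing rule has five linear and fifteen independent quadratic weight vectors. At 16 bytes per entry, they occupy 0.35 MB from 5 Hz and 0.86 MB from 1 Hz. By comparison, a single basis element stored on the full grid from 5 Hz takes over 200 MB.

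*Accuracy.* For Gaussian noise, the squared norm of the noise is about twice the number of bins, so its norm is about $5\times10^4$ even from 1 Hz. Also, $\rho_0$ is at most 2.2 times the SNR of an optimally oriented source at the nearest allowed distance. For $\|d\|\le10^5$ and $\rho_0\le10^4$, Eq. (18) gives

$$|\ln\mathcal L-\ln\mathcal L_{\rm ROQ}|\le1.1\times10^{-3}.$$

Even for $\rho_0=2\times10^5$, the order reached if the prior extends to 1 Mpc, the bound is 0.04. These bounds assume exact arithmetic. Rounding errors in the nodal values are amplified by at most the Lebesgue constant, which is below 6.1 for these rules.

*Size.* Every $N$ in Table 1 is within a factor 1.8 of the lower bound for its coefficient box. The physical prior is smaller than the box. Theorem 2 applied to its time window alone still requires over 400 dimensions, so the 5 Hz rules are within a factor of three of that minimum.

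The precessing rule from 5 Hz uses fewer frequencies than B25 needed from 26 Hz (2667 linear and 2425 quadratic). It also uses fewer than the largest single sub-band of Guttman et al. (2026). The aligned rule from 2 Hz has about one ninth as many frequencies as that of Sengupta (2026), and it includes the FSR. The waveform models and priors differ among these works, so these comparisons are not controlled benchmarks.

*Other approximants.* Since the log likelihood is a sum over frequency, the closed-form rule can cover the early inspiral while a trained basis covers the merger. For our precessing model, the 5–26 Hz band that B25 left out of their inference has $N_0=232.4$ and takes 340 nodes.

Theorem 3 applies to any approximant. Take $\lambda=20$ and $P=10$, so that $\epsilon'<10^{-7}$. For the bands 5–16, 16–128 and 128–2048 Hz, choose $f_g=1.5$, 10 and 112 Hz. The required margins $t_*$ are then below 4.1, 0.6 and 0.04 s.

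## 6. Conclusion

The Earth's rotation and the free spectral range do not limit the compression of binary neutron star signals. For inspiral waveforms, the number of frequencies is set mainly by the time–frequency area of the prior, and an explicit rule nearly attains that area with a guarantee on the whole posterior. For arbitrary waveforms, the two effects cost no more than a wider arrival-time window and a tighter basis tolerance.

We have not implemented the rule and report no run times. Table 1 applies to the inspiral model of Appendix D. Another analytic model needs its own coefficients $c_p$, and a non-analytic one is covered only by Theorem 3. Like B25, we use one stationary-phase map from time to frequency and omit the Earth's orbit. Our bounds control the compression error within that model. They do not address waveform systematics or the cost of sampling a narrow posterior.

## Appendix A. Bounding the Detector Response

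We prove Lemma 1. Insert Eq. (3) in Eq. (2). Let $\xi$ label the arm $j$, the outward or return leg, and $s\in[0,1]$. Put $d\mu=(-1)^{j-1}ds/4$, which has total variation one. Let $t_\xi\in[0,2L/c]$ be the corresponding delay in Eq. (3), evaluated at $x=0$. Then, exactly,

$$G_A=\int e^{-2\pi ift_\xi}\,\Pi\,e^{i\Theta}\,d\mu,$$

where

$$\Pi=\hat a_j(x)\cdot e_A\cdot\hat a_j(x),\qquad\Theta=\frac{2\pi f}{c}\,\hat n\cdot[\mathbf y(x)-\mathbf y(0)],\qquad\mathbf y=\mathbf y_0+sL\hat a_j.$$

For complex $x$, we have $|\cos x|^2+|\sin x|^2=\cosh(2\,{\rm Im}\,x)$. This bounds the squared Hermitian norm of the rotated unit vector $\hat a_j(x)$. Since $e_A$ has operator norm one,

$$|\Pi|\le\cosh(2\,{\rm Im}\,x).$$

Rigid rotation gives

$$\hat n\cdot[\mathbf y(x)-\mathbf y(0)]=-2\varrho\,\sin(x/2)\sin(x/2+\phi),$$

with $0\le\varrho\le R_\oplus$ and $\phi$ real. We use $|\sin z|\le\min\{|z|,1\}\cosh({\rm Im}\,z)$ and $|x(f)|\le X(|f|)$ to obtain

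$$|\Theta|\le\kappa\cosh^2({\rm Im}\,x/2)\le\kappa\cosh({\rm Im}\,x).$$

Define $g_\xi=\Pi\sum_{m=0}^P(i\Theta)^m/m!$. The inequality $\cosh a\cosh b\le\cosh(a+b)$ for $a,b\ge0$ gives Eq. (6). For real $f$, we have $|\Pi|\le1$ and $\Theta$ is real with $|\Theta|\le\kappa$. Thus $|G_A|\le1$, and Taylor's theorem bounds the remainder by $\epsilon_P$. ∎

## Appendix B. A Priori Error Bounds

Write $\mathcal IF=\sum_jF(F_j)B_j$ for the interpolant of a function $F$.

**Lemma 2.** *If $F$ is analytic in the sector and $|F|\le Me^{|{\rm Im}\,U|}$ there, then $|F-\mathcal IF|\le MN/\sinh(0.99\lambda)$ on the band.*

*Proof. The map.* Put $\zeta=\ln\nu$, so the sector becomes the strip $|{\rm Im}\,\zeta|\le1/2$. The derivative $dV/d\zeta$ equals $2\lambda$ plus a nonnegative combination of terms $e^{p\zeta}$ with $|p|\le8/3$. Therefore

$${\rm Re}\,\frac{dV}{d\zeta}\ge2\lambda,\qquad\Big|\arg\frac{dV}{d\zeta}\Big|\le\frac43.$$

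Integrating along segments gives $|V(\zeta)-V(\zeta')|\ge2\lambda|\zeta-\zeta'|$. So $\vartheta$ maps the strip one-to-one onto the region between two mirror-image graphs over the real axis, whose slopes are at most $\tan(4/3)$ in magnitude.

Let $y=|{\rm Im}\,\vartheta|$. Throughout this region $Ny\ge|{\rm Im}\,U|$, and on the graphs $Ny=|{\rm Im}\,U|+\lambda$. Let $\mathcal D$ be the part of the region with $|{\rm Re}\,\vartheta|\le\pi/2$ and $y\le3$.

Put $\delta=\pi(N-N_0)/2N$. Equation (12) gives $\delta^2\ge2\lambda/N$ and $N>8\lambda/\pi^2>16$. Hence

$$s_0=\cos\delta\le e^{-\delta^2/2}\le e^{-\lambda/N}.\tag{B1}$$

*The remainder.* The sine is one-to-one on the interior of $\mathcal D$. At a point $\vartheta_0$ of the band, the residue theorem gives Hermite's formula,

$$F-\mathcal IF=\frac{T_N(\sin\vartheta_0/s_0)}{2\pi i}\oint_{\partial\mathcal D}\frac{F}{T_N(\sin\vartheta/s_0)}\,\frac{\cos\vartheta\,d\vartheta}{\sin\vartheta-\sin\vartheta_0}.\tag{B2}$$

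The factor $T_N$ in front has modulus at most one.

*The denominator.* Suppose $w=\sin\vartheta/s_0$ lies on the ellipse with foci $\pm1$ and semi-axes $\cosh\gamma$ and $\sinh\gamma$. Then $|T_N(w)|\ge\sinh N\gamma$. The point $w$ also lies on the ellipse with semi-axes $(\cosh y)/s_0$ and $(\sinh y)/s_0$. That ellipse encloses the one with foci $\pm1$ and the same minor axis, so $\sinh\gamma\ge(\sinh y)/s_0$.

There are three kinds of boundary point:

- On the graphs, $\gamma\ge y$, so $N\gamma\ge|{\rm Im}\,U|+\lambda$.
- On the vertical sides, $\cosh\gamma=(\cosh y)/s_0$. By Eq. (B1), $\gamma\ge y+\lambda/N$.
- Where $y=3$, we have $\lambda/N\le\ln(\sinh\gamma/\sinh3)\le(\gamma-3)\coth3$. Thus $\gamma\ge y+0.99\lambda/N$.

In each case $N\gamma\ge|{\rm Im}\,U|+0.99\lambda$. Since $\sinh(a+b)\ge e^a\sinh b$ for $a,b\ge0$,

$$|F/T_N|\le M/\sinh(0.99\lambda)\quad\text{on }\partial\mathcal D.$$

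*The kernel.* The last factor in Eq. (B2) is

$$\frac{\cos\vartheta}{\sin\vartheta-\sin\vartheta_0}=\frac12\cot\frac{\vartheta-\vartheta_0}2-\frac12\tan\frac{\vartheta+\vartheta_0}2.$$

On the top and bottom of $\mathcal D$ we have $y\ge\lambda/N$, so its modulus is at most $\coth(y/2)\le1+2N/\lambda$. Each of these two curves has length at most $\pi\sec(4/3)<4.26\pi$.

On each of the four vertical half-sides, the integral of its modulus is at most

$$\int_0^3\frac{\sinh y\,dy}{\cosh y-s_0}\le\ln\frac{\cosh3}{1-e^{-\lambda/N}}\le2.32+\frac N\lambda.$$

The total, divided by $2\pi$, is at most $5.8+9.2N/\lambda$. This is less than $N$ because $\lambda\ge20$ and $N>16$. ∎

The proof uses the hypothesis on $F$ only on $\mathcal D$.

*Proof of Theorem 1.* Define $r_k^P$ by replacing $G_A$ with $G_A^P$ in $r_k$. In the sector, $|{\rm Im}\,x|\le|{\rm Im}\,X|$. The delays $t_\xi$ and their differences are at most $1/f_{\rm fsr}$ in magnitude. Lemma 1 and the two assumptions of Section 2.2 therefore show that the analytic functions

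$$r_k^P(f)\qquad\text{and}\qquad r_k^P(f)\,\overline{r_l^P(\bar f)}$$

are bounded by $e^{2\kappa}e^{|{\rm Im}\,U|}$. Lemma 2 gives the first term of Eq. (17).

On the real band, $|r_k|\le1$ and $|r_k-r_k^P|\le\epsilon_P$. The products then differ by at most $2\epsilon_P+\epsilon_P^2\le3\epsilon_P$. Polynomial interpolation at the $N$ zeros of $T_N$ has Lebesgue constant at most $1+(2/\pi)\ln N$ (Rivlin 1974). Applying $1-\mathcal I$ to these differences gives the second term of Eq. (17).

Equation (16) is obtained from $\ln\mathcal L$ by replacing $r_k$ and $r_kr_l^*$ with their interpolants. With $H=\sum_k|h_k^0|$, this changes $h$ by at most $\epsilon H$ and $|h|^2$ by at most $\epsilon H^2$ in each bin. The Cauchy–Schwarz inequality gives Eq. (18). Integrating over the prior gives the evidence bound, and dividing by the evidence gives the posterior bound. ∎

## Appendix C. The Response as a Superposition of Time Shifts

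We prove Theorem 3. In this appendix, let $\vartheta=\pi(f-f_c)/B$, where $f_c$ is the centre of the band. Put $S=\sin\vartheta$, $\delta=\pi f_g/B$ and $s_0=\cos\delta$. The band is then $|S|\le s_0$. Define

$$n=\lceil\lambda/\delta\rceil,\qquad m=\big\lceil JB\,|X'(f_{\min}-f_g)|/\pi\big\rceil.$$

In the strip $|{\rm Re}\,\vartheta|\le\pi/2$, we have $|x'(f)|\le|X'(f_{\min}-f_g)|$. Since $x$ is real on the real axis, Eq. (6) gives $|g_\xi|\le e^\kappa\cosh(m\,{\rm Im}\,\vartheta)$.

Let $Q_\xi$ be the polynomial in $S$ of degree less than $n+m$ that interpolates $g_\xi$ at the zeros, counted with multiplicity, of

$$Z(S)=T_n(S/s_0)\,T_m(S).$$

Apply Hermite's formula on a tall rectangle filling the strip. The horizontal sides contribute nothing in the limit, because $|Z|$ grows like $e^{(n+m)y}$.

On the vertical sides, $S=\pm\cosh y$. There $|T_m(S)|=\cosh my$, which cancels the growth of $g_\xi$. Also $|T_n(S/s_0)|\ge|S|\,T_n(1/s_0)$, because $T_n(t)/t$ does not decrease for $t\ge1$. At any real $S_1\in(-1,1)$, it follows that

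$$|g_\xi-Q_\xi|\le\frac{e^\kappa|Z(S_1)|}{\pi T_n(1/s_0)}\int_1^\infty\frac{2\,dS}{S^2-S_1^2}\le\frac{2e^\kappa}{\pi}\,\frac{|Z(S_1)|}{T_n(1/s_0)}\,\big(1+{\rm artanh}|S_1|\big).\tag{C1}$$

*Error on the band.* Here $|Z|\le1$ and ${\rm artanh}\,s_0=\ln\cot(\delta/2)\le\ln(B/f_g)$. Since $\sec\delta\ge\cosh\delta$, we also have $T_n(1/s_0)\ge\cosh\lambda$. Hence $|g_\xi-Q_\xi|\le\epsilon'-\epsilon_P$.

*Size of the coefficients.* On all of $(-1,1)$ we have $|Z|\le T_n(1/s_0)$. The root-mean-square of ${\rm artanh}(\sin\vartheta)$ is $\pi/2$. By Eq. (C1), the trigonometric polynomial $Q_\xi(\sin\vartheta)$ has root-mean-square at most $(2+2/\pi)e^\kappa$.

It has fewer than $2(n+m)\le8Bt_*$ Fourier coefficients. By Parseval's identity and the Cauchy–Schwarz inequality, their absolute values sum to at most $W$.

*Conclusion.* Each mode $e^{ik\vartheta}$ is a constant phase times a time shift of size $|k|/2B$, and

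$$\frac{|k|}{2B}\le\frac{n+m-1}{2B}\le t_*-\frac1{f_{\rm fsr}}.$$

Substitute $Q_\xi$ for $g_\xi$ in Eq. (5). This shows that $G_A$ is within $\epsilon'$ of a superposition of factors $e^{-2\pi ift}$, with $|t|\le t_*$ and total weight at most $W$. Multiply by $h_A$ and sum over $A$. Distance to a linear space is a seminorm, so Eq. (21) follows. ∎

## Appendix D. The Envelope for the Binary Neutron Star Prior

### D.1 Phase

Set $G=c=1$. Let $\eta\in[2/9,1/4]$ be the symmetric mass ratio and $m_i$ the mass fractions. Put $u=(\pi\mathcal M_cf)^{1/3}$ and $v=u\eta^{-1/5}$. At 5 Hz, $u\in[0.045028,0.045041]$, and we call the value of $v$ there $v_0$.

The phase (Poisson & Will 1995; Buonanno et al. 2009; Vines et al. 2011) is

$$\begin{aligned}\Psi=2\pi ft+{\rm const}+\frac3{128}\Big[&u^{-5}+b_2u^{-3}+b_3u^{-2}+b_4u^{-1}+b_5\ln\nu\\&+(b_6+b_6'\ln\nu)u+b_7u^2+b_{10}u^5+b_{12}u^7\Big].\end{aligned}$$

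To four figures, the coefficients are

$$\begin{aligned}
b_2&=(4.914+6.111\eta)\,\eta^{-2/5},\\
b_3&=(4\beta-16\pi)\,\eta^{-3/5},\\
b_4&=(30.10+53.86\eta+42.85\eta^2-10\sigma)\,\eta^{-4/5},\\
b_5&=\pi(51.12-7.222\eta)\,\eta^{-1},\\
b_6&=(-278.3-3308\eta+44.01\eta^2-98.63\eta^3-326.1\ln v_0)\,\eta^{-6/5},\\
b_6'&=-108.7\,\eta^{-6/5},\\
b_7&=\pi(303.5+250.3\eta-97.94\eta^2)\,\eta^{-7/5},\\
b_{10}&=-\eta^{-2}\textstyle\sum_i\Lambda_im_i^4(288-264m_i),\\
b_{12}&=-\eta^{-12/5}\textstyle\sum_i\Lambda_im_i^4(567.7-164.1m_i-408.2m_i^2+46.43m_i^3).
\end{aligned}$$

The spin–orbit parameter satisfies $|\beta|\le0.05(113-76\eta)/12<0.41$. The spin–spin parameter satisfies $|\sigma|\le0.1$, allowing spin-induced quadrupoles up to ten times the black-hole value. The arrival time satisfies $|t|\le0.1\,{\rm s}+R_\oplus/c<0.1214$ s.

Table 2 lists an interval containing each coefficient. Each $c_p$ is at least half the range of the corresponding coefficient of $E_p$ in $\Psi$.

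**Table 2.** Envelope coefficients for aligned spins.

| Term | Enclosing interval | $p$ | $c_p$ |
|---|---|---|---|
| $\mathcal M_c/M_\odot$ | $[1.180,\,1.181]$ | $-5/3$ | 90 |
| $b_2$ | $[11.21,\,11.45]$ | $-1$ | 33 |
| $b_3$ | $[-128,\,-111]$ | $-2/3$ | 99 |
| $b_4$ | $[130,\,158]$ | $-1/3$ | 8 |
| $b_5$ | $[550,\,770]$ | $0$ | 3 |
| $b_6$ | $[-1800,\,200]$ | $1/3$ | 1.1 |
| $b_7$ | $[5000,\,12000]$ | $2/3$ | 0.3 |
| $t$ (s) | $[-0.1214,\,0.1214]$ | $1$ | 3.82 |
| $b_{10}$ | $[-5\times10^5,\,0]$ | $5/3$ | $1.1\times10^{-3}$ |
| $b_{12}$ | $[-2.5\times10^6,\,0]$ | $7/3$ | $1.2\times10^{-5}$ |

Since $b_6'\in[-661,-573]$, the coefficient of $\nu^{1/3}\ln\nu$ has half-range below 0.05. For $\zeta=a+i\phi$ with $|\phi|\le1/2$,

$$|{\rm Im}(\zeta e^{\zeta/3})|\le|\phi|\,e^{a/3}(1+|a|/3)\le|\phi|\,(1+e^{2a/3})\le|{\rm Im}(E_0+2E_{2/3})|.$$

This term therefore adds 0.05 to $c_0$ and 0.1 to $c_{2/3}$. Both additions are included in Table 2.

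### D.2 Rotation

The 1.5PN time to merger is

$$\tau=\frac{5\mathcal M_c}{256u^8}\left[1+\Big(\frac{743}{252}+\frac{11\eta}3\Big)v^2-\frac85(4\pi-\beta)v^3\right].$$

The prefactor is at most $6718\,\nu^{-8/3}$ s, so we may take

$$X=0.49\,\nu^{-8/3}+0.008\,\nu^{-2}+0.003\,\nu^{-5/3}.$$

Then $X(3\,{\rm Hz})<2$, which gives $\kappa<4\pi(3\,{\rm Hz})R_\oplus/c<0.81$.

### D.3 Precession

We use the five-harmonic form of Fairhurst et al. (2020). Harmonic $k=0,\dots,4$ multiplies the quadrupole waveform by

$$\frac{\mathsf b^k\,e^{-ik\alpha}}{(1+\mathsf b^2)^2}$$

and by a constant orientation factor for each polarisation. The moduli of the two factors sum to at most 2 for $k=0$, and to at most 3 otherwise. Here

$$\mathsf b=\frac{\mathsf t}{1+\sqrt{1+\mathsf t^2}},\qquad\mathsf t=\frac{S_\perp v}{\eta+S_\parallel v},$$

where $S_\perp$ and $S_\parallel$ are the components of the total spin in units of the squared total mass. Each is at most $\eta/8$ in magnitude.

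At leading order (Apostolatos et al. 1994),

$$\alpha={\rm const}-\frac5{96}\Big(2+\frac{3q}2\Big)v^{-3}.$$

The coefficient of $E_{-1}$ in $\alpha$ lies in $[635,870]$. Adding four half-ranges to $c_{-1}$ raises it from 33 to 503, and this dominates all harmonics and their differences. The accompanying common phase correction has magnitude

$$\frac5{32}\Big(2+\frac{3q}2\Big)\frac{S_\perp^2}{\eta^2v}<0.15\,\nu^{-1/3}.$$

It fits within $c_{-1/3}=8$, of which $b_4$ uses 7.3.

It remains to check the amplitudes, which is needed only on the region $\mathcal D$ of Appendix B. Consider $|f|\ge4096$ Hz in the sector. Every term of $V$ has real part at least its value at 2048 Hz. For $p\le0$ this is immediate, and for $0<p\le8/3$ it follows from $2^p\cos(p/2)\ge1$. The $p=1$ term exceeds that value by at least

$$3.82\times409.6\,\big(2\cos\tfrac12-1\big)>1100.$$

On $\mathcal D$, however, ${\rm Re}\,V-V(f_{\max})\le\pi(N-N_0)/2<500$ for every rule in Section 5. So $|f|<4096$ Hz on $\mathcal D$.

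There $|v|<0.57$ and $|\mathsf t|<0.077$. Thus $\mathsf b$ is analytic, with $|\mathsf b|<0.04$. We absorb the resulting constant amplitude bounds into the $h_k^0$, which establishes the first assumption of Section 2.2 on $\mathcal D$. The bounds sum to less than 2.2 times the amplitude of an optimally oriented source, as used in Section 5.
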